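\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Entropy and random walk on discrete point processes]
      {An entropy proof of the quenched invariance principle for simple random walk on discrete point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, Invariance principle, Discrete point process, Entropy, Time reversal}
\subjclass[2020]{Primary 60F17; Secondary 60K37}

\begin{abstract}
A walker on a random subset of $\Z^d$ chooses a coordinate direction at random and jumps to the next point of the set in that direction.
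Kubota proved the quenched invariance principle for this walk when the set is stationary and finitely dependent.
We give a short, self-contained proof.
It rests on one maximal inequality, which comes from reversing time and bounding the resulting error by the entropy of the walk.
No heat kernel bound, percolation estimate or sublinearity of the corrector is needed.
The same proof covers every stationary set that is ergodic in each coordinate direction and whose gaps have finite second moments.
\end{abstract}

\maketitle

\section{Introduction}
A random walk in a random environment satisfies the quenched invariance principle (IP) if, in almost every environment, its diffusively rescaled path converges in law to a Brownian motion.
This is known for supercritical percolation clusters \cite{BB,MP,SS}, for bounded i.i.d.\ conductances \cite{BP,Mat}, and for ergodic conductances under moment conditions, with nearest neighbor jumps \cite{ADS,BS} or with long jumps \cite{BCKW}.
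In each case the walk is turned into a martingale by adding a corrector, and most of the effort goes into showing that the corrector is negligible.

The simple random walk on a discrete point process was introduced by Berger and Rosenthal \cite{BR}.
Its state space is random and its jumps are unbounded.
They proved a quenched central limit theorem (CLT) when the process is ergodic in each coordinate direction and its gaps have a moment of order $2+\epsilon$.
Kubota \cite{Kub} proved the quenched IP for finitely dependent processes, and raised the problem of extending it to ergodic processes under a moment condition.
Our purpose is to give a simpler proof of Kubota's theorem.
It yields this extension, with second moments, at no extra cost.

Here is the model.
Let $d\ge1$, let $\Omega:=\{0,1\}^{\Z^d}$ carry the product $\sigma$-field and the shifts $T_y\omega(x):=\omega(x+y)$, and put
\begin{gather*}
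 \cP(\omega):=\{x\in\Z^d;\omega(x)=1\},\qquad \Omega_0:=\{\omega\in\Omega;\omega(0)=1\},\\
 \gamma_e(\omega):=\inf\{k\ge1;\omega(ke)=1\},\qquad e\in U:=\{\pm e_1,\dots,\pm e_d\},
\end{gather*}
where $e_1,\dots,e_d$ is the standard basis.
The hypotheses of \cite{Kub} on the law $\Q$ of $\omega$ are:
\begin{itemize}
 \item[\bf (A1)] $0<\Q(\Omega_0)<1$.
 \item[\bf (A2)] For some $\ell>0$, the restrictions of $\omega$ to any two sets at distance at least $\ell$ are independent.
 \item[\bf (A3)] Every shift $T_x$ preserves $\Q$.
\end{itemize}
Write $\P:=\Q(\,\cdot\,|\Omega_0)$, with expectation $\E$.
We use (A2) only through the following consequence:
\begin{itemize}
 \item[\bf (A2$'$)] For each $e\in U$, the shift $T_e$ is ergodic under $\Q$, and $\E[\gamma_e^2]<\infty$.
\end{itemize}
Indeed, under (A1)--(A3) distant translates of cylinder events are independent, so $T_e$ is mixing.
Taking $\ell$ to be an integer, the variables $\omega(j\ell e)$, $j\ge0$, are i.i.d., so $\P(\gamma_e>m\ell)\le(1-\Q(\Omega_0))^m$.

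By the ergodic theorem, almost surely $\cP(\omega)$ is unbounded in both directions on every lattice line parallel to an axis.
We discard all other configurations.
The neighbor of $x\in\cP(\omega)$ in direction $e$ is
\[
 x^e:=x+\gamma_e(T_x\omega)e .
\]
The map $x\mapsto x^e$ is a bijection of $\cP(\omega)$, with inverse $x\mapsto x^{-e}$.
Given $\omega\in\Omega_0$, the walk is defined by
\[
 X_0:=0,\qquad X_k:=(X_{k-1})^{\xi_k},
\]
where $\xi_1,\xi_2,\dots$ are independent and uniform on $U$.
Its law is the \textit{quenched law} $P_\omega^0$, with expectation $E_\omega^0$.
The rescaled path is
\[
 B_n(t):=\frac1{\sqrt n}\bigl\{X_{\lfloor tn\rfloor}+(tn-\lfloor tn\rfloor)(X_{\lfloor tn\rfloor+1}-X_{\lfloor tn\rfloor})\bigr\},\qquad t\ge0 .
\]
The following statement contains \cite[Theorem 1.1]{Kub}.

\begin{thm}\label{thm:main}
Assume {\rm (A1)--(A3)}, or only {\rm (A1)}, {\rm (A2$'$)} and {\rm (A3)}.
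There is a deterministic positive definite matrix $D$ such that, for $\P$-a.e.\ $\omega$ and every $T>0$, the process $(B_n(t))_{0\le t\le T}$ under $P_\omega^0$ converges in law in $C([0,T],\R^d)$ to a Brownian motion with diffusion matrix $D$.
\end{thm}

\paragraph{\bf Comments on the proof}
The proof in \cite{Kub} shows that the corrector is sublinear uniformly on large boxes, using a criterion of Biskup and Prescott \cite{BP}.
To check that criterion it takes a heat kernel bound and sublinearity on average from \cite{BR}, compares the graph and Euclidean distances by counting lattice animals, and proves a connectivity estimate by induction on the dimension.

We use none of these steps, because we estimate the corrector only along the path of the walk.
We show that the partial sums of \emph{any} stationary antisymmetric function $F$ of the first $n$ steps are asymptotically at most of order $\|F\|\sqrt n$ in quenched mean, where $\|F\|$ is the $L^2$-norm.
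The increments of the corrector differ from those of a bounded function by an $F$ of arbitrarily small norm, so the theorem follows at once.
The outside results we need are all in textbooks: basic ergodic theory, Doob's inequality, the martingale IP, Pinsker's inequality and the chain rule for entropy.

The argument combines two known ideas.
The first is the decomposition into a forward and a backward martingale, due to Lyons and Zheng \cite{LZ}.
When the process starts from a fixed point, time reversal produces an additional drift (see \cite{LS} for diffusions), and F\"ollmer \cite{Fol} controlled reversed drifts by entropy.
The second is Nash's comparison of entropy with mean displacement \cite{Nash}, adapted to graphs by Barlow \cite{Bar}.
The closest earlier estimates are the quenched bounds of order $\sqrt n$ on the mean displacement in \cite{BR}, for the present model, and in T\'oth \cite{Tot}, for doubly stochastic environments.
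Both assume $2+\epsilon$ moments, and T\'oth combines Nash's argument with Hopf's ergodic theorem, as we do.
Those papers treat the corrector by a separate argument.
What we add is that, after time reversal, Nash's argument controls the running maximum of every antisymmetric additive functional, and so disposes of the corrector too.

\medskip
\paragraph{\bf Organization of the paper}
In Section \ref{sect:corrector} we construct the corrector and state the maximal inequality, Proposition \ref{prop:max}.
In Section \ref{sect:proof} we first deduce Theorem \ref{thm:main} from it, and then prove it by means of Lemmas \ref{lem:entropy} and \ref{lem:reversal}.

From now on (A1), (A2$'$) and (A3) are in force.
The Euclidean norm is $|\cdot|$, and $C$ is a constant that depends only on $d$ and may change at each occurrence.
Logarithms are natural, and $0\log0=0$.

\section{Corrector}\label{sect:corrector}
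The constructions in this section are standard \cite{KV,Koz}; we include their short proofs.
Let $\sigma_e\omega:=T_{\gamma_e(\omega)e}\,\omega$ be the first return map of $T_e$ to $\Omega_0$.
The first return map of an ergodic transformation preserves the conditioned measure and is ergodic \cite[Section 2.3]{Pet}, so $\sigma_e$ preserves $\P$ and is ergodic.
Moreover $\sigma_{-e}=\sigma_e^{-1}$ and $\gamma_{-e}\circ\sigma_e=\gamma_e$.

The environment seen from the walker is $\omega_k:=T_{X_k}\omega$, and it satisfies $\omega_k=\sigma_{\xi_k}\omega_{k-1}$.
In particular, a property that holds $\P$-a.s.\ holds, for $\P$-a.e.\ $\omega$, at every possible value of every $\omega_k$.

\begin{lem}\label{lem:ergodic}
Let $f\in L^1(\P)$. For $\P$-a.e.\ $\omega$,
\[
 \frac1n\sum_{k=0}^{n-1}f(\omega_k)\to\E[f]\quad P_\omega^0\text{-a.s.},
 \qquad\text{and}\qquad
 \frac1n\sum_{k=0}^{n-1}E_\omega^0[f(\omega_k)]\to\E[f].
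\]
\end{lem}
\begin{proof}
These are the ergodic theorems of Birkhoff and of Hopf (see \cite{Kre}) for the Markov chain $(\omega_k)$, whose transition operator is $\Pi g:=\frac1{2d}\sum_e g\circ\sigma_e$.
They hold provided that $\P$ is invariant, which is clear, and that every bounded $g$ with $\Pi g=g$ a.s.\ is a.s.\ constant.
For such a $g$,
\[
 \frac1{2d}\sum_{e\in U}\E[(g\circ\sigma_e-g)^2]=2\E[g(g-\Pi g)]=0,
\]
so $g$ is constant by the ergodicity of $\sigma_{e_1}$.
\end{proof}

A \textit{field} is a square integrable function $F:\Omega_0\times U\to\R^d$ that changes sign when a step is reversed:
\begin{equation}\label{eq:anti}
 F(\sigma_e\omega,-e)=-F(\omega,e)\qquad\text{for $\P$-a.e.\ $\omega$ and all $e\in U$.}
\end{equation}
Fields form a Hilbert space, with inner product $\langle F,G\rangle:=\frac1{2d}\sum_e\E[F(\cdot,e)\cdot G(\cdot,e)]$ and norm $\|\cdot\|$.
The drift of $F$ and its sum along the walk are
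\[
 \bar F(\omega):=\frac1{2d}\sum_{e\in U}F(\omega,e),\qquad
 S_n(F):=\sum_{k=1}^nF(\omega_{k-1},\xi_k).
\]
There are two basic examples.
The displacement $V(\omega,e):=\gamma_e(\omega)e$ is a field by (A2$'$), and $S_n(V)=X_n$.
For bounded measurable $g:\Omega_0\to\R^d$, the gradient $\nabla g(\omega,e):=g(\sigma_e\omega)-g(\omega)$ is a field, and $S_n(\nabla g)=g(\omega_n)-g(\omega)$.
By \eqref{eq:anti} and the invariance of $\P$ we have $\E[F(\cdot,e)\cdot(g\circ\sigma_e)]=-\E[F(\cdot,-e)\cdot g]$, and hence
\begin{equation}\label{eq:parts}
 \langle F,\nabla g\rangle=-2\,\E[\bar F\cdot g].
\end{equation}

\begin{prop}\label{prop:corrector}
There is a field $\chi$ with the following properties.
\begin{itemize}
 \item[(i)] (Approximation) There are bounded functions $g_j$ with $\|\chi-\nabla g_j\|\to0$.
 \item[(ii)] (Harmonicity) The field $\Phi:=V+\chi$ satisfies $\bar\Phi=0$, $\P$-a.s.
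\end{itemize}
\end{prop}
\begin{proof}
Let $\chi$ be the orthogonal projection of $-V$ onto the closure of the space of gradients.
Then (i) holds, and $\Phi$ is orthogonal to every gradient, which gives (ii) by \eqref{eq:parts}.
\end{proof}

We call $\chi$ the \textit{corrector}; it corresponds to the increments of the function that has this name in \cite{BR,Kub}.
By (ii), for $\P$-a.e.\ $\omega$,
\[
 M_n:=S_n(\Phi)=X_n+S_n(\chi)
\]
is a martingale under $P_\omega^0$.
The usual way to discard $S_n(\chi)$ is to write it as a function of $X_n$ and study the growth of that function in space, either on average together with heat kernel bounds \cite{BB,MP,SS}, or uniformly \cite{ADS,BP,Kub}.
We use the following inequality instead.

\begin{prop}[Maximal inequality]\label{prop:max}
Let $F$ be a field. For $\P$-a.e.\ $\omega$,
\[
 \limsup_{n\to\infty}\frac1{\sqrt n}\,E_\omega^0\Bigl[\max_{m\le n}|S_m(F)|\Bigr]\le C\,\|V\|\,\|F\| .
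\]
\end{prop}

\section{Proof of main result}\label{sect:proof}
We begin by deducing the theorem from Proposition \ref{prop:max}.
We use the martingale IP in the following form, see \cite[Theorem VIII.3.33]{JS}.
Suppose that a square integrable martingale in $\R^d$, started at $0$ and with filtration $(\mathcal F_k)$, has increments $\eta_k$ satisfying
\begin{equation}\label{eq:mclt}
 \frac1n\sum_{k=1}^nE[\eta_k\eta_k^{\top}|\mathcal F_{k-1}]\to D\ \text{ a.s.},\qquad
 \frac1n\sum_{k=1}^nE\bigl[|\eta_k|^2\mathbf 1_{\{|\eta_k|>\epsilon\sqrt n\}}\bigr]\to0
\end{equation}
for a deterministic matrix $D$ and all $\epsilon>0$.
Then its rescaled linear interpolation converges in law, in every $C([0,T],\R^d)$, to a Brownian motion with diffusion matrix $D$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under $P_\omega^0$ each $M_n$ takes finitely many values, so it is square integrable.
Define the integrable functions
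\[
 \Sigma:=\frac1{2d}\sum_{e\in U}\Phi(\cdot,e)\Phi(\cdot,e)^{\top},\qquad
 f_K:=\frac1{2d}\sum_{e\in U}|\Phi(\cdot,e)|^2\mathbf 1_{\{|\Phi(\cdot,e)|>K\}},\quad K\in\mathbb N .
\]
For $(M_n)$, the first average in \eqref{eq:mclt} is $\frac1n\sum_{k<n}\Sigma(\omega_k)$, which tends to $D:=\E[\Sigma]$ by Lemma \ref{lem:ergodic}.
By the same lemma, the upper limit of the second average is at most $\E[f_K]$ for every $K$, and is therefore zero.
Thus $(M_n)$ satisfies the IP for $\P$-a.e.\ $\omega$.

With $g_j$ as in Proposition \ref{prop:corrector},
\[
 M_m-X_m=S_m(\chi-\nabla g_j)+g_j(\omega_m)-g_j(\omega).
\]
Since $g_j$ is bounded, Proposition \ref{prop:max} shows that, for $\P$-a.e.\ $\omega$,
\[
 \limsup_{n\to\infty}\frac1{\sqrt n}\,E_\omega^0\Bigl[\max_{m\le n}|M_m-X_m|\Bigr]
 \le C\|V\|\inf_j\|\chi-\nabla g_j\|=0 .
\]
Hence, for every $T$, the uniform distance on $[0,T]$ between $B_n$ and the rescaled martingale tends to zero in $P_\omega^0$-probability, and the two have the same limit.

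To see that $D$ is positive definite, take a unit vector $a\in\R^d$.
The field $\Theta(\omega,e):=(a\cdot e)a$ has zero drift, so it is orthogonal to $\chi$ by \eqref{eq:parts}.
From $\gamma_e\ge1$ and the Cauchy--Schwarz inequality we get
$1/d\le\langle V,\Theta\rangle=\langle\Phi,\Theta\rangle\le(a\cdot Da/d)^{1/2}$, that is, $a\cdot Da\ge1/d$.
\end{proof}

It remains to prove Proposition \ref{prop:max}.
Fix a field $F$ and an environment $\omega$ such that \eqref{eq:anti} holds at every possible value of every $\omega_k$.
Abbreviate $P_\omega^0$, $E_\omega^0$ and $\cP(\omega)$ to $P$, $E$ and $\cP$.
Let $p_k(x):=P(X_k=x)$, which has finite support, and put
\[
 H_k:=-\sum_xp_k(x)\log p_k(x),\qquad h_k:=H_k-H_{k-1},\qquad R_k:=\exp(H_k/d).
\]
One may think of $R_k$ as the width of the law of $X_k$, as measured by its entropy.

For $k\ge1$ we have $p_k(x)=\frac1{2d}\sum_ep_{k-1}(x^e)$ for all $x\in\cP$.
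When $p_k(x)>0$, the reversed walk steps from $x$ in direction $e$ with probability
\[
 q_k(x,e):=P(X_{k-1}=x^e\,|\,X_k=x)=\frac{p_{k-1}(x^e)}{2d\,p_k(x)} .
\]
We measure the bias of this step by
\[
 \delta_k:=\sum_{e\in U}\Bigl|q_k(X_k,e)-\frac1{2d}\Bigr| .
\]
Pinsker's inequality \cite[Lemma 11.6.1]{CT} says that $\frac12(\sum|q-u|)^2\le\sum q\log(q/u)$ for probability vectors $q$ and $u$.
Therefore
\begin{equation}\label{eq:pinsker}
 \frac12E[\delta_k^2]\le\frac1{2d}\sum_{e\in U}\sum_{x\in\cP}p_{k-1}(x^e)\log\frac{p_{k-1}(x^e)}{p_k(x)}=-H_{k-1}+H_k=h_k ,
\end{equation}
where terms with $p_{k-1}(x^e)=0$ are zero, and we used that $x\mapsto x^e$ is a bijection of $\cP$.

We use \eqref{eq:pinsker} twice.
The first use gives the lower bound in the next lemma, through a discrete analogue of Stam's inequality \cite{Sta}.
This is an entropy counterpart of the isoperimetric argument by coordinate projections in \cite{BR}.
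The upper bound goes back to \cite{Nash}.

\begin{lem}\label{lem:entropy}
For every $n\ge0$,
\[
 \sqrt{\frac{n+1}{4d^3}}\le R_n\le C\bigl(1+E[|X_n|]\bigr).
\]
\end{lem}
\begin{proof}
Fix $k\ge1$, and write $p:=p_{k-1}$ and $Z=(Z_1,\dots,Z_d):=X_{k-1}$.
Let $s_i:=\sum_L\max_Lp$, where $L$ runs over the lattice lines parallel to $e_i$.
If $y_0,y_1,\dots$ are consecutive points of $\cP$ on such a line, then $p(y_0)=\sum_{j\ge0}(p(y_{2j})-p(y_{2j+2}))$, and $y_{2j}$, $y_{2j+2}$ are the two neighbors of $y_{2j+1}$ on the line.
Choose $y_0$ to maximize $p$ on $L$ and sum over $L$.
With \eqref{eq:pinsker} this gives
\begin{equation}\label{eq:lines}
\begin{split}
 s_i&\le\sum_{x\in\cP}|p(x^{-e_i})-p(x^{e_i})|
 \le\sum_{x\in\cP}\sum_{e\in U}|p(x^e)-p_k(x)|\\
 &=2d\,E[\delta_k]\le2d\sqrt{2h_k}.
\end{split}
\end{equation}
Let $L_i$ be the line through $Z$ parallel to $e_i$, and $p(L_i)$ its mass under $p$.
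By Jensen's inequality, the conditional entropy of $Z_i$ given the other coordinates satisfies
\[
 H(Z_i\,|\,Z_j,\,j\ne i)=-E\Bigl[\log\frac{p(Z)}{p(L_i)}\Bigr]\ge-\log E\Bigl[\frac{p(Z)}{p(L_i)}\Bigr]\ge-\log s_i .
\]
The chain rule, the fact that conditioning reduces entropy \cite[Chapter 2]{CT}, and \eqref{eq:lines} now yield
\[
 H_{k-1}=\sum_{i=1}^dH(Z_i\,|\,Z_j,\,j<i)\ge-\sum_{i=1}^d\log s_i\ge-d\log\bigl(2d\sqrt{2h_k}\bigr).
\]
In other words $h_kR_{k-1}^2\ge1/(8d^2)$, and so
\[
 R_k^2-R_{k-1}^2=R_{k-1}^2\bigl(\exp(2h_k/d)-1\bigr)\ge\frac2d\,h_kR_{k-1}^2\ge\frac1{4d^3}.
\]
Since $R_0=1$, the lower bound follows by summing over $k$.

For the upper bound, let $\rho:=1+E[|X_n|]$.
Jensen's inequality gives
\[
 H_n-1\le E\Bigl[\log\frac{\exp(-|X_n|/\rho)}{p_n(X_n)}\Bigr]\le\log\sum_{x\in\Z^d}\exp(-|x|/\rho)\le\log(C\rho^d).\qedhere
\]
\end{proof}

The second use of \eqref{eq:pinsker} is to bound the error in the forward--backward decomposition.
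Put
\[
 a_k=a_k(F):=E\Bigl[\max_{e\in U}|F(\omega_k,e)|^2\Bigr],\qquad A_n:=\sum_{k=0}^na_k .
\]

\begin{lem}\label{lem:reversal}
For every $n\ge1$,
\[
 E\Bigl[\max_{m\le n}|S_m(F)|\Bigr]\le4\sqrt{A_n}+\sum_{k=1}^n\sqrt{h_ka_k}.
\]
\end{lem}
\begin{proof}
The increment $F_k:=F(\omega_{k-1},\xi_k)$ is a function of $(X_{k-1},X_k)$.
By \eqref{eq:anti}, it equals $-F(\omega_k,e)$ when $X_{k-1}=(X_k)^e$.
The Markov property therefore gives
\begin{align*}
 E[F_k\,|\,X_0,\dots,X_{k-1}]&=\bar F(\omega_{k-1}),\\
 E[F_k\,|\,X_k,\dots,X_n]&=-\sum_{e\in U}q_k(X_k,e)F(\omega_k,e)=-\bar F(\omega_k)+r_k,
\end{align*}
where $|r_k|\le\delta_k\max_e|F(\omega_k,e)|$.
Let $\Delta_k$ and $\Delta_k^*$ be $F_k$ minus the first and the second of these conditional expectations, respectively.
When we add the two resulting expressions for $F_k$ and sum over $k$, the drifts telescope:
\begin{equation}\label{eq:fb}
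 2S_m(F)=\sum_{k=1}^m\Delta_k+\sum_{k=1}^m\Delta_k^*+\bigl(\bar F(\omega_0)-\bar F(\omega_m)\bigr)+\sum_{k=1}^mr_k .
\end{equation}
The sequence $\Delta_1,\dots,\Delta_n$ consists of martingale differences for the filtration of $X_0,\dots,X_n$.
So does $\Delta_n^*,\dots,\Delta_1^*$ for the filtration of $X_n,\dots,X_0$.
Both $E[|\Delta_k|^2]$ and $E[|\Delta_k^*|^2]$ are at most $E[|F_k|^2]\le a_{k-1}$.
By Doob's $L^2$ inequality,
\begin{align*}
 E\Bigl[\max_{m\le n}\Bigl|\sum_{k=1}^m\Delta_k\Bigr|\Bigr]&\le2\sqrt{A_n},\\
 E\Bigl[\max_{m\le n}\Bigl|\sum_{k=1}^m\Delta_k^*\Bigr|\Bigr]&\le2E\Bigl[\max_{1\le m\le n}\Bigl|\sum_{k=m}^n\Delta_k^*\Bigr|\Bigr]\le4\sqrt{A_n}.
\end{align*}
Since $E[\max_{0\le m\le n}|\bar F(\omega_m)|^2]\le A_n$, the third term of \eqref{eq:fb} contributes at most $2\sqrt{A_n}$.
Finally, $E[|r_k|]\le\sqrt{2h_ka_k}$ by the Cauchy--Schwarz inequality and \eqref{eq:pinsker}.
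Adding these bounds proves the lemma.
\end{proof}

Lemma \ref{lem:reversal} with $F=V$ bounds the displacement by the entropy, while Lemma \ref{lem:entropy} bounds the entropy by the displacement.
As in Nash's argument, the two bounds close up.

\begin{proof}[Proof of Proposition \ref{prop:max}]
Set
\[
 b_n(F):=\sum_{k=0}^n\frac{a_k(F)}{\sqrt{k+1}} .
\]
The lower bound of Lemma \ref{lem:entropy} gives $A_n\le\sqrt{n+1}\,b_n(F)\le CR_nb_n(F)$.
Since $R_k=R_{k-1}\exp(h_k/d)$, we also have $R_{k-1}h_k\le d(R_k-R_{k-1})$.
Hence, by the Cauchy--Schwarz inequality and the same lower bound,
\[
 \Bigl(\sum_{k=1}^n\sqrt{h_ka_k}\Bigr)^2
 \le\Bigl(\sum_{k=1}^nR_{k-1}h_k\Bigr)\Bigl(\sum_{k=1}^n\frac{a_k}{R_{k-1}}\Bigr)
 \le CR_nb_n(F).
\]
Lemma \ref{lem:reversal} thus yields
\begin{equation}\label{eq:key}
 E\Bigl[\max_{m\le n}|S_m(F)|\Bigr]\le C\sqrt{R_nb_n(F)} .
\end{equation}

Apply this to the field $V$, for which $S_n(V)=X_n$.
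As $R_n\ge1$ and $b_n(V)\ge1$, the upper bound of Lemma \ref{lem:entropy} gives $R_n\le C\sqrt{R_nb_n(V)}$, that is, $R_n\le Cb_n(V)$.
Substituting this into \eqref{eq:key}, we obtain
\begin{equation}\label{eq:final}
 E\Bigl[\max_{m\le n}|S_m(F)|\Bigr]\le C\sqrt{b_n(V)\,b_n(F)} .
\end{equation}

The environment has been fixed up to this point.
By Lemma \ref{lem:ergodic}, for $\P$-a.e.\ $\omega$,
\[
 \frac{A_n}{n}\to\alpha:=\E\Bigl[\max_{e\in U}|F(\cdot,e)|^2\Bigr]\le2d\,\|F\|^2 ,
\]
and summation by parts gives
\[
 b_n(F)=\frac{A_n}{\sqrt{n+1}}+\sum_{k=0}^{n-1}A_k\Bigl(\frac1{\sqrt{k+1}}-\frac1{\sqrt{k+2}}\Bigr)=(2\alpha+o(1))\sqrt n .
\]
Thus $\lim_n b_n(F)/\sqrt n\le4d\|F\|^2$, and likewise $\lim_n b_n(V)/\sqrt n\le4d\|V\|^2$.
Dividing \eqref{eq:final} by $\sqrt n$ completes the proof.
\end{proof}

\end{document}
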